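\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}[1]{\langle #1\rangle}

\title[Global solution to the inelastic Boltzmann equation]
{Global solution to the inelastic Boltzmann equation with large data in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inelastic Boltzmann equation, granular gas, inelastic collapse, global strong solution, Bony type functional, Glimm type functional}
\subjclass[2020]{Primary 35Q20; Secondary 82C40, 76T25}

\begin{document}
\maketitle

\begin{abstract}
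We study the Boltzmann equation for a one-dimensional granular gas, on the line and on the circle, for a class of restitution laws containing all constant coefficients. Every nonnegative initial datum with finite mass and energy is shown to generate a unique global strong solution, with no smallness assumption. Smooth compactly supported data give smooth solutions, so inelastic collapse does not occur for this equation. On the line the total number of collisions is finite and every solution is asymptotically free.
\end{abstract}

\section{Introduction}

This paper concerns the Boltzmann equation for inelastic particles in one dimension,
\begin{equation}\label{eq}
f_t+vf_x=Q(f,f)=Q^+(f,f)-\nu f,
\end{equation}
with initial data
\begin{equation}\label{data}
f|_{t=0}=f_0(x,v)\ge 0.
\end{equation}
Here $v\in\R$ and $x\in\Omega$, where $\Omega=\R$ or $\Omega=\T=\R/\mathbb Z$. Two particles with velocities $v,w$ leave a collision with velocities
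\[
v'=v-a(v-w),\qquad w'=w+a(v-w),\qquad a=\tfrac12\big(1-e(|v-w|)\big).
\]
The labels are chosen so that $v'-w'=e\,(v-w)$. The gain term and the collision frequency are
\[
Q^+(f,g)(v)=\int_\R|z|\,f(v+az)\,g(v-z+az)\,dz,\qquad \nu(v)=\int_\R|v-w|f(w)\,dw,
\]
where $a=\frac12(1-e(|z|))$. Thus
\begin{equation}\label{weak}
\begin{aligned}
\int Q(f,f)\varphi\,dv&=\iint|v-w|f(v)f(w)\big(\varphi(v')-\varphi(v)\big)\,dv\,dw\\
&=\frac12\iint|v-w|f(v)f(w)\big(\varphi(v')+\varphi(w')-\varphi(v)-\varphi(w)\big)\,dv\,dw .
\end{aligned}
\end{equation}
We assume that the restitution coefficient satisfies
\begin{equation}\label{law}
0\le e(z)\le1,\qquad z\mapsto z\,e(z)\ \text{ is nondecreasing on }[0,\infty).
\end{equation}
The main case is a constant $e\in[0,1)$, which describes inelastic hard rods. Laws such as $e(z)=1/(1+z^\gamma)$ with $0<\gamma\le1$ are also allowed.

A system of inelastic particles can undergo infinitely many collisions in finite time. This is the inelastic collapse; see \cite{MY,BC}. Granular hydrodynamics also predicts singular densities \cite{FMAL}, and the hydrodynamic limit of \eqref{eq} is the sticky pressureless gas \cite{JR}. It is therefore natural to ask whether solutions of \eqref{eq} blow up. Global solutions were obtained by Benedetto, Caglioti and Pulvirenti \cite{BCP2} and by Benedetto and Pulvirenti \cite{BP} under additional hypotheses: either the mass is small, or collisions become elastic at small relative speed. For the inhomogeneous equation in higher dimensions there are perturbative results, such as \cite{Alonso,Tristani}. The Cauchy theory is surveyed in \cite{Villani,CHMR}.

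For elastic collisions, with one space variable and three velocity variables, large data have been treated for truncated kernels in \cite{BiCP,Wynter}, and recently for hard spheres by Zhu \cite{Zhu}. In the elastic case the $H$ theorem prevents concentration of mass. Equation \eqref{eq} has no $H$ theorem. To our knowledge, global existence for constant $e<1$ and large mass has remained open, even for $f_0\in C_c^\infty$. We solve this problem for all data of finite mass and energy.

Write $\wt v=1+|v|$ and
\[
\|g\|_s=\iint\wt v^s|g|\,dx\,dv,\qquad I(g,h)=\iiint|v-w|\,g(x,v)h(x,w)\,dx\,dv\,dw .
\]
We call $N(t_1,t_2)=\int_{t_1}^{t_2}I(f,f)\,dt$ the number of collisions in $[t_1,t_2]$.

\begin{definition}\label{def}
A nonnegative function $f\in C([0,T];L^1(\Omega\times\R))$ is a strong solution on $[0,T]$ if $\sup_t\|f(t)\|_2<\infty$, $N(0,T)<\infty$, and \eqref{eq} holds in distributions. It is a strong solution on $[0,T)$, $T\le\infty$, if it is one on $[0,T']$ for each $T'<T$.
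\end{definition}

\begin{remark}
The condition $N(0,T)<\infty$ says exactly that the gain and loss terms are integrable. A strong solution is therefore absolutely continuous along almost every characteristic, and no renormalization is needed.
\end{remark}

We follow the scheme of Zhang and Zhao \cite{ZZ} for the Gross--Neveu model in $L^2$. There a Bony type functional \cite{Bony} bounds the interaction wherever the conserved density is locally small. A Glimm type functional \cite{Glimm} then gives stability in the critical norm, and a non-concentration estimate allows the argument to be repeated. For \eqref{eq} the critical quantity is the mass, and the first two steps are Lemmas \ref{lem-count} and \ref{lem-diff}. Related functionals appear in \cite{Cercignani,HT,BP,JR}. The cancellation in the weighted $L^1$ estimate is the classical one for the homogeneous equation \cite{Arkeryd,DiBlasio}.

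The third step needs a new argument, since the pointwise estimate used in \cite{ZZ} has no counterpart here. Let $U(k)$ measure how often collisions carry a velocity across the level $k$. A one-particle version of the Bony functional shows that, on the line, a particle of velocity $k$ avoids all later collisions with probability at least $e^{-M-U(k)}$, where $M$ is the total mass. On the other hand, $|U'(k)|$ is bounded by the number of collisions at velocity $k$. Together these facts give
\[
\big|(e^{-U})'(k)\big|\le 2e^{M}\lambda(k),
\]
where $\lambda$ is the final velocity distribution. This confines any accumulation of collisions to finitely many velocities, and finitely many velocities carry no collisions. The argument is a continuous relative of Beale's induction on the velocities of a discrete model \cite{Beale}. The escape of a fixed fraction of the particles also underlies the work of Bressan and Fonte \cite{BF} on the plane Broadwell model.

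Our result is the following.

\begin{theorem}\label{main}
Assume \eqref{law}, and let $f_0\ge0$ satisfy $\|f_0\|_2<\infty$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq}--\eqref{data} has a unique strong solution $f$ on $[0,\infty)$. On sets where $\|f_0\|_2$ is bounded, the map $f_0\mapsto f$ is continuous from $L^1$ to $C([0,T];L^1)$ for each $T$.
\item[(ii)] If $f_0$ is bounded and has bounded support in $v$, then $f$ is bounded on every finite time interval. If $f_0\in C_c^\infty$, then $f\in C^\infty$.
\item[(iii)] If $\Omega=\R$, then $N(0,\infty)<\infty$, and $f(t,x+tv,v)$ converges in $L^1$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (iii), the limiting velocity distribution on the line has a density, so a gas of positive mass never cools to a single velocity. Our bound on $N$ depends on the solution, and we give no explicit estimate for it. The theorem does not cover multidimensional velocities or the quasi-elastic friction equation of \cite{BCP1}.
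\end{remark}

Section 2 contains the estimates on strong solutions, ending with the exclusion of collapse in Proposition \ref{prop-nocollapse}. In Section 3 we construct bounded solutions, pass to general data, and prove Theorem \ref{main}.

\section{Estimates on the strong solutions}

In this section $f$ is a strong solution on an interval containing $[t_1,t_2]$, and $E\ge1$ is an upper bound for $\|f(t)\|_2$. We write $\cT=\partial_t+v\partial_x$, $Q=Q(f,f)$, $Q^+=Q^+(f,f)$ and $Q^-=\nu f$. Since $\int Q\,dv=0$, the mass $M=\|f(t)\|_0$ is constant. The velocities $v',w'$ lie between $v$ and $w$, and $v'+w'=v+w$. Hence
\begin{equation}\label{convex}
\varphi(v')+\varphi(w')\le\varphi(v)+\varphi(w)\qquad\text{for convex }\varphi .
\end{equation}

\subsection{Estimates along the characteristics}

For $0<r\le\frac12$ define the local mass and an odd kernel by
\[
m(g,r)=\sup_x\int_{|y-x|\le r}\int|g(y,v)|\,dv\,dy,\qquad A_r(x)=\sgn(x)\Big(1-\frac{|x|}r\Big)_+ .
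\]
On $\T$ the kernel is extended periodically from $[-\frac12,\frac12]$. On $\R$ we also allow $r=\infty$, with $1/r=0$. Let $\zeta_\epsilon\ge0$ be a standard even mollifier and put $A^\epsilon=\zeta_\epsilon*A_r$. Then
\begin{equation}\label{kernel}
(A^\epsilon)'\ge2\zeta_\epsilon-\frac1r,\qquad \sup_x\iint|A^\epsilon(x-y)|\,|g(y,v)|\,dy\,dv\le m(g,r).
\end{equation}
Compact subsets of $L^1$ are uniformly integrable. Therefore
\begin{equation}\label{compact}
g\in C([t_1,t_2];L^1)\quad\Longrightarrow\quad\lim_{r\to0}\ \sup_{t}m(g(t),r)=0 .
\end{equation}

\begin{lemma}\label{lem-mass}
For $r\le\frac14$ and $t\ge t_1$,
\[
m(f(t),r)\le m(f(t_1),2r)+E(t-t_1)/r .
\]
\end{lemma}
{\it Proof.} Test \eqref{eq} with a function of the space variable which equals $1$ on $[x-r,x+r]$, vanishes outside $[x-2r,x+2r]$, and has slope at most $1/r$. $\Box$

\medskip
We attach the following quantities to the interval $[t_1,t_2]$:
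\begin{gather*}
\tau(x,k)=\int_{t_1}^{t_2}\nu(t,x+tk,k)\,dt,\qquad \mu^\pm(k)=\int_{t_1}^{t_2}\!\!\int Q^\pm(t,x,k)\,dx\,dt,\\
U(k)=\int_{t_1}^{t_2}\!\!\int\Big|\int_{-\infty}^kQ(t,x,w)\,dw\Big|\,dx\,dt,\\
b(t_1,t_2)=\int_{t_1}^{t_2}\!\!\iiint|v-w|^2f(t,x,v)f(t,x,w)\,dx\,dv\,dw\,dt .
\end{gather*}

\begin{lemma}\label{lem-survive}
For almost every $(x,k)$,
\[
\int_{t_1}^{t_2}Q^\pm(t,x+tk,k)\,dt\le e^{\tau(x,k)}f(t_2,x+t_2k,k).
\]
\end{lemma}
{\it Proof.} Along the characteristic we have $f'+\nu f=Q^+$. Duhamel's formula gives
\[
e^{\tau}f(t_2)\ge f(t_1)+\int_{t_1}^{t_2}Q^+dt=f(t_2)+\int_{t_1}^{t_2}Q^-dt .\qquad\Box
\]

\begin{lemma}\label{lem-U}
The function $U$ is absolutely continuous, and
\[
|U'|\le\mu^++\mu^-\ \text{ a.e.},\qquad U\le N(t_1,t_2),\qquad\int_\R U(k)\,dk\le\tfrac12b(t_1,t_2).
\]
\end{lemma}
{\it Proof.} For $k_1<k_2$ the triangle inequality gives
\[
|U(k_2)-U(k_1)|\le\int_{k_1}^{k_2}(\mu^++\mu^-)\,dk .
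\]
Next, \eqref{weak} with $\varphi=\mathbf 1_{(-\infty,k)}$ gives
\[
\Big|\int_{-\infty}^kQ\,dw\Big|\le\iint|v-w|f(v)f(w)\,\big|\mathbf 1_{v'<k}-\mathbf 1_{v<k}\big|\,dv\,dw .
\]
The last factor is at most $1$, and its integral in $k$ is $|v'-v|\le\frac12|v-w|$. $\Box$

\begin{lemma}\label{lem-depth}
For every $k$ and almost every $x$,
\[
\tau(x,k)\le\sup_{t_1\le t\le t_2}m(f(t),r)+\frac{(t_2-t_1)\wt kE}{2r}+U(k).
\]
\end{lemma}
{\it Proof.} Put
\[
Y(t)=\iint A^\epsilon(x+tk-y)\sgn(k-w)f(t,y,w)\,dy\,dw .
\]
By \eqref{kernel}, $|Y(t)|\le m(f(t),r)$. Equation \eqref{eq} gives
\[
Y'=\iint(A^\epsilon)'(x+tk-y)|k-w|f\,dy\,dw+\iint A^\epsilon(x+tk-y)\sgn(k-w)Q\,dy\,dw .
\]
Since $\int Q\,dw=0$, we have $\int\sgn(k-w)Q\,dw=2\int_{-\infty}^kQ\,dw$. Also $|k-w|\le\wt k\wt w$ and $|A^\epsilon|\le1$. Integrating in $t$ and using \eqref{kernel}, we obtain
\[
2\big(\zeta_\epsilon*\tau(\cdot,k)\big)(x)\le2\sup_tm(f(t),r)+(t_2-t_1)\wt kE/r+2U(k).
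\]
The function $\tau(\cdot,k)$ is integrable, so we may let $\epsilon\to0$ at its Lebesgue points. $\Box$

\subsection{Bony functionals}

\begin{definition}
For $g,h\in L^1(\Omega\times\R)$ let
\[
B[g,h]=\iiiint A_r(x-y)\sgn(v-w)\,g(x,v)h(y,w)\,dx\,dy\,dv\,dw .
\]
\end{definition}
Note that $|B[g,h]|\le\|g\|_0\,m(h,r)$.

\begin{lemma}\label{lem-int}
Let $g,h\ge0$ belong to $C([t_1,t_2];L^1)$. Suppose that $\|g(t)\|_1$ and $\|h(t)\|_1$ are bounded and that $\cT g$ and $\cT h$ are integrable. Then
\begin{multline*}
2\int_{t_1}^{t_2}I(g,h)\,dt\le B[g,h]\Big|_{t_1}^{t_2}\\
+\int_{t_1}^{t_2}\Big(\frac{\|g\|_1\|h\|_1}r+\|\cT g\|_0\,m(h,r)+\|\cT h\|_0\,m(g,r)\Big)dt .
\end{multline*}
\end{lemma}
{\it Proof.} The product $g(t,x,v)h(t,y,w)$ satisfies
\[
(\partial_t+v\partial_x+w\partial_y)(gh)=(\cT g)h+g(\cT h).
\]
Test this equation with $A^\epsilon(x-y)\sgn(v-w)$. The transport term produces the factor $(A^\epsilon)'(x-y)|v-w|$. By \eqref{kernel} we obtain the stated inequality with $A^\epsilon$ in place of $A_r$ and with $I(g,\zeta_\epsilon*_xh)$ on the left. Along a sequence $\epsilon\to0$ we have $\zeta_\epsilon*_xh\to h$ almost everywhere. Apply Fatou's lemma on the left and dominated convergence to the boundary terms. $\Box$

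\medskip
From now on put
\[
\eta=\frac1{64E}.
\]
By the Cauchy--Schwarz inequality, $m(f,r)\le\eta$ implies $m(\wt vf,r)\le\frac18$.

\begin{lemma}\label{lem-count}
If $m(f(t),r)\le\eta$ on $[t_1,t_2]$, then
\[
\int_{t_1}^{t_2}\|Q^++Q^-\|_1\,dt\le3\int_{t_1}^{t_2}I(f,\wt vf)\,dt\le3E^2\Big(2+\frac{t_2-t_1}r\Big).
\]
\end{lemma}
{\it Proof.} For $R\ge1$ let $\varphi=\min(\wt v,R)$ and $I_R=\int_{t_1}^{t_2}I(f,\varphi f)\,dt$. Then $N(t_1,t_2)\le I_R<\infty$. Since $\varphi(v')\le\varphi(v)+\varphi(w)$,
\[
\int_{t_1}^{t_2}\|\varphi(Q^++Q^-)\|_0\,dt\le3I_R,\qquad\int_{t_1}^{t_2}\|\cT f\|_0\,dt\le2I_R .
\]
Lemma \ref{lem-int} with $g=f$ and $h=\varphi f$ now yields
\[
2I_R\le2E^2+E^2(t_2-t_1)/r+\big(\tfrac14+3\eta\big)I_R .
\]
Absorb the last term and let $R\to\infty$. $\Box$

\begin{lemma}\label{lem-bony}
The function $\|f(t)\|_2$ is nonincreasing. Moreover,
\[
b(t_1,t_2)\le E^2\ \text{ if }\Omega=\R,\qquad b(t_1,t_2)\le E^2(1+t_2-t_1)\ \text{ if }\Omega=\T .
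\]
\end{lemma}
{\it Proof.} By \eqref{compact} and Lemma \ref{lem-count}, $\wt vQ^\pm$ is integrable on $[t_1,t_2]\times\Omega\times\R$. Thus \eqref{weak} applies to Lipschitz functions $\varphi$. By \eqref{convex}, $\iint\varphi f\,dx\,dv$ is nonincreasing if $\varphi$ is also convex. The first assertion follows because $\wt v^2$ is an increasing limit of such functions.

For the second, repeat the proof of Lemma \ref{lem-int} with $g=h=f$ and the test function $A^\epsilon(x-y)(v-w)$. The source terms vanish, since $\int Q\,dv=\int vQ\,dv=0$. Using $|v-w|\le\wt v\wt w$, we get
\[
2b(t_1,t_2)\le2E^2+E^2(t_2-t_1)/r .
\]
Take $r=\infty$ on $\R$ and $r=\frac12$ on $\T$. $\Box$

\subsection{Estimates on the difference between solutions}

Let $\tilde f$ be a second strong solution with $\|\tilde f(t)\|_2\le E$.

\begin{definition}
With $g=|f-\tilde f|$ and $h=\wt v(f+\tilde f)$, let
\[
L_1=\|g\|_1,\qquad D_1=I(g,h),\qquad F_1=L_1-B[g,h].
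\]
\end{definition}
The Glimm type functional is $F_1$.

\begin{lemma}\label{lem-diff}
If $m(f(t),r)\le\eta$ and $m(\tilde f(t),r)\le\eta$ on $[t_1,t_2]$, then
\[
\sup_{[t_1,t_2]}L_1+\int_{t_1}^{t_2}D_1\,dt\le C\,L_1(t_1),
\]
where $C$ depends only on $E$ and $(t_2-t_1)/r$.
\end{lemma}
{\it Proof.} Lemma \ref{lem-count} gives
\begin{equation}\label{Th}
\int_{t_1}^{t_2}\|\cT h\|_0\,dt\le6E^2\big(2+(t_2-t_1)/r\big).
\end{equation}
Lemma \ref{lem-int} then shows that $I(f+\tilde f,h)$ is integrable in time. This justifies the computations below.

Put $d=f-\tilde f$ and $s=f+\tilde f$. Then $f\otimes f-\tilde f\otimes\tilde f=\frac12(d\otimes s+s\otimes d)$, and hence
\begin{equation}\label{Qdiff}
\|Q^\pm(f,f)-Q^\pm(\tilde f,\tilde f)\|_0\le I(g,s)\le D_1 .
\end{equation}
Here $Q^-(\tilde f,\tilde f)$ denotes the loss term of $\tilde f$. In particular $\|\cT g\|_0\le2D_1$. Using \eqref{weak} with $\varphi=\wt v\sgn d$, and then \eqref{convex}, we find
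\[
\frac{dL_1}{dt}\le\frac12\iiint|v-w|\,g(v)s(w)\big(\wt{v'}+\wt{w'}-\wt v+\wt w\big)\,dx\,dv\,dw\le D_1 .
\]
We have $m(h,r)\le\frac14$, $\|h\|_1\le2E$ and $m(g,r)\le L_1$. So $\frac34L_1\le F_1\le\frac54L_1$, and Lemma \ref{lem-int} on $[t_1,t]$ gives
\[
F_1(t)+\frac12\int_{t_1}^tD_1\le F_1(t_1)+\int_{t_1}^t\Big(\frac{2E}r+\|\cT h\|_0\Big)L_1 .
\]
Gronwall's inequality and \eqref{Th} give the assertion. $\Box$

\subsection{Estimates on the number of collisions}

The preceding stability estimate needs small local mass. The next proposition shows that this property cannot be lost in finite time.

\begin{proposition}\label{prop-nocollapse}
Let $f$ be a strong solution on $[0,T)$, where $T\le\infty$ if $\Omega=\R$ and $T<\infty$ if $\Omega=\T$. Then $N(0,T)<\infty$, and $f(t,x+tv,v)$ converges in $L^1$ as $t\to T$. If $T<\infty$, then $f$ extends to a strong solution on $[0,T]$.
\end{proposition}
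{\it Proof.} By Lemma \ref{lem-bony} we may take $E=\max(1,\|f(0)\|_2)$, and $b(0,T)<\infty$. If $\Omega=\R$, put $V=\infty$ and $\Gamma=M$. If $\Omega=\T$, fix any $V<\infty$ and put $\Gamma=M+T\wt VE$. Apply Lemma \ref{lem-depth} with $r=\infty$ or $r=\frac12$, respectively. On every $[t_1,t_2]\subset[0,T)$ it gives
\begin{equation}\label{depth}
\tau(x,k)\le\Gamma+U(k)\qquad\text{for $|k|<V$ and almost every $x$.}
\end{equation}
We claim that
\begin{equation}\label{claim}
\int_0^T\!\!\int\!\!\int_{|v|<V}Q^\pm\,dv\,dx\,dt<\infty .
\end{equation}

{\it Step 1: the limiting velocity distribution.} Let $\lambda_t(k)=\int f(t,x,k)\,dx$. For bounded Lipschitz $\varphi$ and $s<t$, \eqref{weak} gives
\[
\Big|\int\varphi\,(\lambda_t-\lambda_s)\,dk\Big|\le\tfrac12\|\varphi'\|_{L^\infty}\,b(s,t).
\]
The family $\lambda_t$ is tight, because its second moments are bounded. Hence $\lambda_t$ converges narrowly, as $t\to T$, to a finite measure $\lambda_T$. At this stage $\lambda_T$ may have atoms.

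Set $\varepsilon=e^{-\Gamma}/8$. Let $S$ be the finite set of points at which the distribution function of $\lambda_T$ first reaches a positive multiple of $\varepsilon/2$. Then each of the finitely many open components $J$ of $(-V,V)\setminus S$ satisfies
\[
\lambda_T(J)\le\varepsilon/2 .
\]
Choose $\ell>0$ smaller than the length of every component. Then fix $t_1<T$ with $b(t_1,T)\le\ell$.

{\it Step 2: a differential inequality in velocity.} Let $t_2\in(t_1,T)$, and form $U$ and $\mu^\pm$ on $[t_1,t_2]$. Integrate the inequality of Lemma \ref{lem-survive} in $x$ and use \eqref{depth}. This gives
\begin{equation}\label{mu}
\mu^\pm(k)\le e^{\Gamma+U(k)}\lambda_{t_2}(k)\qquad\text{for almost every }|k|<V .
\end{equation}
By Lemma \ref{lem-U}, it follows that
\begin{equation}\label{ode}
\big|(e^{-U})'(k)\big|\le2e^\Gamma\lambda_{t_2}(k)\qquad\text{for almost every }|k|<V .
\end{equation}

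Fix a component $J$ and a compact interval $K\subset J$ of length at least $\ell$. Since $K$ is closed, narrow convergence gives $\int_K\lambda_{t_2}\,dk\le\varepsilon$ for all $t_2$ sufficiently close to $T$. By Lemma \ref{lem-U}, $\int U\,dk\le\ell/2$. So $K$ contains a point at which $U\le\frac12$, and there $e^{-U}>\frac12$. Integrating \eqref{ode} from this point, we obtain
\[
e^{-U}\ge\tfrac12-2e^\Gamma\varepsilon=\tfrac14\qquad\text{on }K .
\]
Now \eqref{mu} yields
\begin{equation}\label{half}
\int_{t_1}^{t_2}\!\!\int\!\!\int_KQ^\pm\,dv\,dx\,dt\le4e^\Gamma\varepsilon=\tfrac12 .
\end{equation}

{\it Step 3: passage to the limit.} Neither $t_1$ nor the bound in \eqref{half} depends on $K$ or $t_2$. First let $t_2\uparrow T$, and then let $K\uparrow J$. Monotone convergence gives
\[
\int_{t_1}^T\!\!\int\!\!\int_JQ^\pm\,dv\,dx\,dt\le\tfrac12 .
\]
The terms $Q^\pm$ are nonnegative measurable functions, so the null set $\{v\in S\}$ contributes nothing to their integrals. We sum over the components $J$ and use $N(0,t_1)<\infty$. This proves \eqref{claim}.

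By \eqref{claim}, $f(t,x+tv,v)$ converges in $L^1(\{|v|<V\})$ as $t\to T$. On $\R$ we have $V=\infty$, so this is convergence in $L^1$, and \eqref{claim} says that $N(0,T)<\infty$. On $\T$, the number $V$ is arbitrary and the mass in $|v|\ge V$ is at most $E/V^2$. So the convergence holds in $L^1$ there as well.

If $T<\infty$, it follows that $f$ extends to an element of $C([0,T];L^1)$. By \eqref{compact} there is $r>0$ such that $m(f(t),r)\le\eta$ on $[0,T]$. Lemma \ref{lem-count} on $[0,t_2]$, with $t_2\uparrow T$, gives $N(0,T)<\infty$. Finally $\|f(T)\|_2\le E$ by Fatou's lemma. $\Box$

\section{Proof of Theorem \ref{main}}

\subsection{Existence of solution}

We begin with bounded data.

\begin{proposition}\label{prop-bounded}
Let $0\le f_0\in L^1\cap L^\infty$ vanish for $|v|>V$. Then there is a strong solution on $[0,\infty)$ which vanishes for $|v|>V$ and is bounded on finite time intervals. It is smooth if $f_0\in C_c^\infty$.
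\end{proposition}
{\it Proof.} Let $X$ be the space of functions in $L^1\cap L^\infty$ vanishing for $|v|>V$. Since $v'$ lies between $v$ and $w$, the gain and loss operators are bounded bilinear maps on $X$. The usual iteration
\[
\cT f^{n+1}+f^{n+1}\int|v-w|f^n(w)\,dw=Q^+(f^n,f^n),\qquad f^{n+1}|_{t=0}=f_0,
\]
preserves nonnegativity. It converges on a time interval determined by $V$ and $\|f_0\|_X$. We obtain a strong solution on a maximal interval $[0,T)$. Mass is conserved, so if $T<\infty$ then $\|f(t)\|_{L^\infty}$ is unbounded as $t\to T$.

We need a pointwise bound for the gain term. Put $y(z)=\frac12z(1+e(|z|))$. By \eqref{law}, $|z|\le2|y(z)|$, and $y(z_2)-y(z_1)\ge\frac12(z_2-z_1)$ for $z_1<z_2$. Thus the image of Lebesgue measure under $y$ is at most twice Lebesgue measure. Consequently
\begin{equation}\label{gain}
Q^+(v)\le\|f\|_{L^\infty}\int|z|\,f(v-y(z))\,dz\le4\|f\|_{L^\infty}\,\nu(v).
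\end{equation}

Suppose that $T<\infty$. By Proposition \ref{prop-nocollapse}, $f\in C([0,T];L^1)$ and $N(0,T)<\infty$. Using \eqref{compact}, choose $r$ with $m(f(t),r)\le\frac1{24}$ on $[0,T]$. Then choose $t_1<T$ such that
\[
\frac{(T-t_1)\wt VE}{2r}\le\frac1{24},\qquad N(t_1,T)\le\frac1{24}.
\]
By Lemmas \ref{lem-U} and \ref{lem-depth}, $\tau(x,k)\le\frac18$ for $|k|\le V$ and almost every $x$, on every interval $[t_1,t_2]$ with $t_2<T$. Integrating \eqref{gain} along the characteristics gives
\[
\sup_{[t_1,t_2]}\|f\|_{L^\infty}\le\|f(t_1)\|_{L^\infty}+\tfrac12\sup_{[t_1,t_2]}\|f\|_{L^\infty}.
\]
So $f$ is bounded on $[t_1,T)$, a contradiction. Hence $T=\infty$.

Now let $f_0\in C_c^\infty$. The operators $\partial_x$ and $\partial_v+t\partial_x$ commute with $\cT$. They act on $Q$ by the Leibniz rule, because $Q$ commutes with translations in $x$ and $v$. At each order, the highest derivatives of $f$ therefore solve a linear equation with a bounded operator on $L^\infty$, whose source involves only lower derivatives. Difference quotients, Gronwall's inequality and induction bound all derivatives in $x$ and $v$ on finite time intervals. The equation then gives the time derivatives. $\Box$

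\medskip
The next proposition provides both existence for general data and continuous dependence.

\begin{proposition}\label{prop-conv}
Let $f^n$ be strong solutions on $[0,\infty)$ with $\|f^n(0)\|_2\le E$ and $f^n(0)\to f_0$ in $L^1$. Then $f^n$ converges in $C([0,T];L^1)$, for every $T$, to a strong solution with initial datum $f_0$.
\end{proposition}
{\it Proof.} By Lemma \ref{lem-bony}, $\|f^n(t)\|_2\le E$ for all $t$. Call $T\ge0$ admissible if
\[
\sup_{[0,T]}\|f^n-f^l\|_1+\int_0^TI(|f^n-f^l|,f^n+f^l)\,dt\to0\qquad\text{as }n,l\to\infty .
\]
The time $0$ is admissible, since $\|g\|_1^2\le\|g\|_0\|g\|_2$.

Suppose that $T$ is admissible, and let $f$ be the limit of $f^n$ on $[0,T]$. By \eqref{Qdiff}, the gain and loss terms of $f^n$ are Cauchy sequences in $L^1$. Fatou's lemma, applied along an almost everywhere convergent subsequence, shows that
\[
\|f(t)\|_2\le E,\qquad\int_0^TI(f,f)\,dt<\infty,\qquad\int_0^TI(|f^n-f|,f^n+f)\,dt\to0 .
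\]
Thus $Q^\pm(f^n,f^n)\to Q^\pm(f,f)$ in $L^1$, and $f$ is a strong solution on $[0,T]$.

Let $T_*$ be the supremum of the admissible times, and suppose that $T_*<\infty$. Then $f\in C([0,T_*];L^1)$. This is trivial if $T_*=0$, and otherwise follows from Proposition \ref{prop-nocollapse}. Choose $r\le\frac14$ such that $m(f(t),2r)\le\eta/3$ on $[0,T_*]$, and put
\[
\delta=\frac{\eta r}{3E},\qquad t_1=\max\Big(0,\,T_*-\frac\delta2\Big).
\]
The time $t_1$ is admissible, so $m(f^n(t_1),2r)\le2\eta/3$ for large $n$. By Lemma \ref{lem-mass},
\[
m(f^n(t),r)\le\eta\qquad\text{for }t_1\le t\le t_1+\delta .
\]
Lemma \ref{lem-diff}, applied to $f^n$ and $f^l$, shows that $t_1+\delta$ is admissible. Since $t_1+\delta>T_*$, this is a contradiction. $\Box$

\subsection{Uniqueness of solution and proof of the main result}

\begin{proposition}\label{prop-unique}
Two strong solutions on $[0,T]$ with the same initial datum coincide.
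\end{proposition}
{\it Proof.} Let $E\ge1$ bound $\|f(t)\|_2$ and $\|\tilde f(t)\|_2$. By \eqref{compact}, the hypothesis of Lemma \ref{lem-diff} holds on $[0,T]$ for some $r>0$. Since $L_1(0)=0$, we get $L_1\equiv0$. $\Box$

\medskip
{\bf Proof of Theorem \ref{main}.} Put $f_0^n=\min(f_0,n)\mathbf 1_{|v|\le n}$. Then $f_0^n\to f_0$ in $L^1$ and $\|f_0^n\|_2\le\|f_0\|_2$. Proposition \ref{prop-bounded} gives global strong solutions $f^n$ with these data. By Proposition \ref{prop-conv} they converge to a global strong solution with datum $f_0$, which is unique by Proposition \ref{prop-unique}. Applying Proposition \ref{prop-conv} to an arbitrary convergent sequence of data with bounded $\|\cdot\|_2$ gives the continuous dependence. This proves (i).

Part (ii) follows from Proposition \ref{prop-bounded} and uniqueness. Part (iii) is Proposition \ref{prop-nocollapse} with $\Omega=\R$ and $T=\infty$. $\Box$

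\end{document}
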